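\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Per}{Per}
\numberwithin{equation}{section}

\title[The critical mass in planar Lipschitz domains]{The critical mass of the Keller-Segel-Navier-Stokes system in planar Lipschitz domains}
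\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the fully parabolic Keller-Segel-Navier-Stokes system in an arbitrary bounded Lipschitz domain of the plane. It is shown that all solutions of mass less than $4\Theta$ are global and bounded, whatever the size of the initial velocity and of the bounded buoyancy field. Here $\Theta$ is an upper limit, taken over small scales, of the isoperimetric angle of the domain. Moreover, the critical mass never exceeds $4\pi$. In contrast to the smooth case, it may be strictly larger than the threshold of the Moser-Trudinger inequality. At a corner with slowly oscillating angle it is determined by the upper limit of the angle. For a typical Lipschitz domain it equals $4\pi$, although the free energy is already unbounded from below at smaller masses. The proofs rest on a barrier at a single length scale and on the instability of concentrated equilibria.
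\end{abstract}
\maketitle

\section{Introduction}

\noindent In two dimensions, diffusion and chemotactic attraction scale in the same way, and the mass of a population decides which of them prevails. The critical value of the mass depends on the boundary, because cells aggregate most easily in corners. This paper studies the critical mass when the boundary is merely Lipschitz and the cells move in a viscous fluid.

For the Keller-Segel system without fluid in smooth domains, Nagai, Senba and Yoshida~\cite{NSY}, Biler~\cite{Bil} and Gajewski and Zacharias~\cite{GZ} proved global existence below the mass $4\pi$. Horstmann and Wang~\cite{HW} and Senba and Suzuki~\cite{SS} found unbounded solutions for larger masses that are not multiples of $4\pi$. If a piecewise smooth domain has smallest angle $\theta<\pi$, the bound $4\pi$ has to be replaced by $4\theta$, see~\cite{GZ}. Fuest and Lankeit~\cite{FL} showed that this value is sharp in sectors with $\theta\le\pi/2$. In all these cases the critical mass is the threshold of the Moser-Trudinger inequality, that is, the mass at which the free energy ceases to be bounded from below.

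The coupling to the Navier-Stokes equations destroys the monotonicity of the free energy. Winkler~\cite{Win} treated small masses in smooth planar domains, and the optimal threshold for the coupled system is the subject of recent work by Du, Wang and Zhang~\cite{DWZ}. Wang, Wei and Zhang~\cite{WWZ} used rearrangements to reach the mass $8\pi$ for a parabolic-elliptic model on $\IR^2$. In $\IR^3$, finite-time blow-up was established by Li and Zhou~\cite{LZ}.

Less is known in Lipschitz domains. Local well-posedness without fluid is due to Horstmann, Meinlschmidt and Rehberg~\cite{HMR}. Hieber, Kozono, Monniaux and Tolksdorf~\cite{HKMT} solved the coupled system locally in critical spaces, and globally near certain equilibria. They pointed to~\cite{FL} as evidence that the Lipschitz geometry influences blow-up. Their observation is our starting point.

We now describe the system. Let $\Omega\subset\IR^2$ be a bounded Lipschitz domain and $f\in\L^\infty(\Omega;\IR^2)$. The cell density $u$, the signal $v$, the velocity $w$ and the pressure $P$ satisfy
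\begin{align}\tag{KSNS}\label{KSNS}
\left\{\begin{aligned}
\partial_t u+w\cdot\nabla u&=\Delta u-\dv(u\nabla v)&&\text{in }(0,T)\times\Omega,\\
\partial_t v+w\cdot\nabla v&=\Delta v-v+u&&\text{in }(0,T)\times\Omega,\\
\partial_t w+(w\cdot\nabla)w&=\Delta w-\nabla P+uf&&\text{in }(0,T)\times\Omega,\\
\dv w&=0&&\text{in }(0,T)\times\Omega,
\end{aligned}\right.
\end{align}
together with
\begin{equation}\tag{BC}
\partial_\nu u=\partial_\nu v=0,\quad w=0\qquad\text{on }(0,T)\times\partial\Omega
\end{equation}
and initial data $(u_0,v_0,w_0)$. The mass $m=\int_\Omega u$ is conserved. If $w=0$, the free energy
\[
\cF(u,v):=\int_\Omega\Big(u\log u-uv+\frac12|\nabla v|^2+\frac12v^2\Big)
\]
decreases along solutions.

Our aim is to bound the critical mass $m_*(\Omega)$ from both sides in every Lipschitz domain, and to decide whether it agrees with the threshold $m_F(\Omega)$ of the free energy. Theorems~\ref{Thm: Global} and~\ref{Thm: Unbounded} give
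\[
0<4\Theta(\Omega)\le m_*(\Omega)\le4\pi,
\]
where $\Theta(\Omega)$ is defined through the isoperimetric profile. Theorem~\ref{Thm: Exact} determines $m_*$ for two classes of domains and shows that $m_F$ can be an arbitrarily small fraction of $m_*$. Thus all solutions may be bounded at a mass for which the free energy is unbounded from below.

The heuristic reason is as follows. Let a mass $m$ be concentrated at scale $r$ in a corner whose angle at this scale is $\theta(r)$. Its free energy changes by $2m-m^2/(2\theta(r))$ per unit of $\log(1/r)$. The Moser-Trudinger inequality sees the sum of these increments. A collapsing solution, however, has to pass through every scale, and one long range of scales with $4\theta(r)>m$ stops it.

To prove this, we discard the long-range part of the signal and consider a free energy attached to one scale. Its entropy is modified as in Nagai and Ogawa~\cite{NO}. We control its dissipation by the sharp inequality of Del Pino and Dolbeault~\cite{DD}, whose relevance for chemotaxis is known from~\cite{BCC}. Localized energies were also estimated by their dissipation in Hosono's work~\cite{Hos} on radial solutions in $\IR^2$. For the upper bound, the usual Pohozaev identity is not available near a Lipschitz boundary. We show instead that concentrated equilibria are unstable and that generic solutions avoid them. Choi and Seo~\cite{CS} used instability and conformal geometry in this way for the parabolic-elliptic system.

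Three questions are left open. Our unbounded solutions have $f=0$ and $w=0$, so we do not treat blow-up for a prescribed $f\neq0$. We do not decide whether they blow up in finite or in infinite time. Finally, we have no formula for $m_*$ that covers every Lipschitz domain.

Section~\ref{Sec: Main} contains the functional setting and the main results. After the a priori estimates of Section~\ref{Sec: Apriori}, global existence is proved in Section~\ref{Sec: Global}. Sections~\ref{Sec: Stable} and~\ref{Sec: Unbounded} deal with unbounded solutions, and Section~\ref{Sec: Exact} with the exact values of the critical mass.

\section{Preliminaries and Main Results}\label{Sec: Main}

\noindent We write $\|\cdot\|_r$ for the norm of $\L^r(\Omega)$. Let $\Delta$ be the Neumann Laplacian, $B:=1-\Delta$, $A$ the Stokes operator on $\L^2_\sigma(\Omega)$ and $\IP$ the Helmholtz projection. The divergence of a vector field $F$ is understood as the functional $\varphi\mapsto-\int_\Omega F\cdot\nabla\varphi$, which encodes the no-flux condition.

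For $4/3\le r\le4$, the square roots of $B$ on $\L^r$ and of the Stokes operator on $\L^r_\sigma$ have the domains $\W^{1,r}(\Omega)$ and $\W^{1,r}_{0,\sigma}(\Omega)$, see~\cite{JK}, \cite[Thm.~1.3]{GT} and~\cite[Sec.~2]{HKMT}. By interpolation and Sobolev embedding, $\dom(A^{1/4})\hookrightarrow\L^4$ and $\dom(A^s)\hookrightarrow\L^\infty$ for $s>1/2$. We put
\[
X_0:=\W^{1,4/3}(\Omega)^*\times\L^4(\Omega)\times\L^2_\sigma(\Omega),\qquad\cA:=\operatorname{diag}(B,B,A),\qquad X:=\dom(\cA^{7/8}).
\]
The first factor of $X$ is the domain of $B^{3/8}$ on $\L^4$, which is $\H^{3/4,4}(\Omega)$. Hence
\[
X\hookrightarrow\C^{1/4}(\overline\Omega)\times\W^{1,4}(\Omega)\times\big(\H^1_{0,\sigma}(\Omega)\cap\L^\infty(\Omega;\IR^2)\big).
\]
For $U=(u,v,w)$ the system takes the form
\begin{equation}\label{Eq: abstract}
U'+\cA U=\big(u-\dv(uw+u\nabla v),\ u-w\cdot\nabla v,\ \IP(uf-(w\cdot\nabla)w)\big).
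\end{equation}
The right-hand side is a continuous polynomial from $X$ to $X_0$. The semilinear theory in~\cite[Sec.~3.3, 3.4]{Hen} therefore gives the following facts.
\begin{enumerate}
\item[(i)] Each $U_0\in X$ has a unique maximal solution $U\in\C([0,T_{\max});X)$, and $U(t)\in\dom(\cA)$ for $t>0$. The map $(t,U_0)\mapsto U(t)\in X$ is real analytic for $t>0$.
\item[(ii)] If $U$ is bounded in $X$, then $T_{\max}=\infty$ and its orbit is relatively compact in $X$.
\end{enumerate}
We call $U_0\in X$ \emph{admissible} if $u_0,v_0\ge0$ and $m=\int_\Omega u_0>0$. Testing with negative parts and using the inequalities of Ladyzhenskaya and Gronwall then gives $u,v\ge0$. A solution is called \emph{unbounded} if $\sup_{t<T_{\max}}\|u(t)\|_\infty=\infty$. By Lemma~\ref{Lem: Density} below, every other solution is global and bounded in $X$.

The \emph{critical mass} $m_*(\Omega)$ is the infimum of the masses of unbounded solutions, taken over all admissible data and all $f\in\L^\infty$. To define the threshold of the free energy, let
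\[
J_m(v):=\frac12\|v\|_{\H^1}^2-m\log\int_\Omega\e^v,\qquad u_v:=\frac{m\,\e^v}{\int_\Omega\e^v}.
\]
For densities $u$ of mass $m$ one has
\begin{equation}\label{Eq: F and J}
\cF(u,v)=J_m(v)+m\log m+\int_\Omega u\log\frac u{u_v},
\end{equation}
where the last term is nonnegative and vanishes for $u=u_v$. We set
\[
m_F(\Omega):=\inf\{m>0:\ \inf\nolimits_{\H^1(\Omega)}J_m=-\infty\}.
\]
Since $J_m(v^+)\le J_m(v)$, only $v\geq0$ matters here. It follows that $\inf J_m=-\infty$ for every $m>m_F$.

The geometry enters through the isoperimetric profile
\[
I(s):=\inf\{\Per(E;\Omega):\ E\subset\Omega,\ |E|=s\}.
\]
In a sector of angle $\theta$ one has $I(s)^2=2\min(\theta,\pi)s$, see~\cite{Ban}. We define $\Theta(\Omega)$ as the supremum of all $\theta>0$ with the following property: for every $N>1$ there are \emph{arbitrarily small} $R>0$ such that
\begin{equation}\label{Eq: Window}
I(s)^2\ge2\theta s\qquad(R^2/N\le s\le NR^2).
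\end{equation}
Nothing is required between these ranges of scales. The relative isoperimetric inequality
\begin{equation}\label{Eq: Isop}
I(s)^2\ge c_0s\qquad(0<s\le|\Omega|/2)
\end{equation}
holds in every bounded Lipschitz domain, so that $\Theta(\Omega)>0$.

\begin{theorem}[Global existence and boundedness]\label{Thm: Global}
Let $\Omega\subset\IR^2$ be a bounded Lipschitz domain and $f\in\L^\infty(\Omega;\IR^2)$. For all admissible data with
\[
\int_\Omega u_0<4\Theta(\Omega)
\]
the solution to~\eqref{KSNS} is global and bounded in $X$. In particular, $u$, $v$ and $w$ are bounded on $(0,\infty)\times\Omega$.
\end{theorem}

For the second result fix $m>0$. Let $Y$ be the affine space of all $(u,v)$ with $(u,v,0)\in X$ and $\int_\Omega u=m$. Let $Y_+$ be its open subset on which $u,v>0$ in $\overline\Omega$.

\begin{theorem}[Unbounded solutions]\label{Thm: Unbounded}
Let $\Omega\subset\IR^2$ be a bounded Lipschitz domain, $f=0$, $w_0=0$, and let $m>4\pi$ with $m\ne8\pi$. For all large $K$, the data with unbounded solutions are dense in the nonempty open set $\{(u_0,v_0)\in Y_+:\cF(u_0,v_0)<-K\}$. Consequently,
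\[
4\Theta(\Omega)\le m_*(\Omega)\le4\pi.
\]
\end{theorem}

We say that $\Omega$ has a \emph{slowly varying corner} if $\partial\Omega\setminus\{0\}$ is of class $\C^1$ and, near the origin,
\[
\Omega=\{r\e^{\ii\vartheta}:\ r>0,\ |\vartheta|<\theta(r)/2\}.
\]
Here $\theta$ is a $\C^1$-function on some interval $(0,r_0]$, with values in a compact subset of $(0,2\pi)$, and $r\theta'(r)\to0$ as $r\to0$. Near the origin, the boundary is then a Lipschitz graph over the $x_2$-axis.

Furthermore, for $\Lambda>0$ let $\cL_\Lambda$ be the set of $2\pi$-periodic functions $\psi$ with $|\psi|\le1$ and Lipschitz constant at most $\Lambda$. It is complete in the uniform metric. Each $\psi\in\cL_\Lambda$ defines the Lipschitz domain $\Omega_\psi:=\{r\e^{\ii\vartheta}:0\le r<\e^{\psi(\vartheta)}\}$.

\begin{theorem}[Exact critical masses]\label{Thm: Exact}
\leavevmode
\begin{enumerate}
\item If $\Omega$ has a slowly varying corner, then
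\[
m_*(\Omega)=4\min\Big(\pi,\limsup_{r\to0}\theta(r)\Big),\qquad m_F(\Omega)\le4\liminf_{\rho\to0}\frac1{\log(1/\rho)}\int_\rho^{r_0}\theta(r)\,\frac{\d r}r.
\]
\item For all $\psi$ outside a meagre subset of $\cL_\Lambda$,
\[
m_*(\Omega_\psi)=4\pi,\qquad m_F(\Omega_\psi)\le4(\pi-2\arctan\Lambda).
\]
\end{enumerate}
\end{theorem}

For example, $\theta(r)=\frac\pi2+\frac\pi4\sin\sqrt{\log(1/r)}$ gives $m_*=3\pi$ and $m_F\le2\pi$. Other periodic functions of $\sqrt{\log(1/r)}$ give any prescribed value $m_*\in(0,4\pi]$ together with an arbitrarily small $m_F$.

We close this section with the tools used below. The square root property, Gaussian bounds for the Neumann heat kernel and duality yield, for $t>0$ and $1\le r\le4$,
\begin{equation}\label{Eq: Heat}
\begin{aligned}
\|\e^{t\Delta}g\|_4&\le C(1+t^{-3/4})\|g\|_1,&\|\nabla\e^{t\Delta}g\|_4&\le Ct^{-1/4-1/r}\|g\|_r,\\
\|\e^{t\Delta}\dv F\|_4&\le Ct^{-3/4}\|F\|_2,\qquad&\|B^{3/8}\e^{-tB}\dv F\|_4&\le Ct^{-7/8}\|F\|_4.
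\end{aligned}
\end{equation}
The embeddings of $\dom(A^{1/4})$ and $\dom(A^{5/8})$ give
\begin{equation}\label{Eq: Stokes}
\|\e^{-tA}\IP g\|_4\le Ct^{-7/8}\|g\|_1,\qquad\|\e^{-tA}\IP\dv F\|_4\le Ct^{-3/4}\|F\|_2.
\end{equation}
The decreasing rearrangement $\xi^*$ of $\xi\in\H^1(\Omega)$ is locally absolutely continuous. By the coarea formula it satisfies the P\'olya-Szeg\H{o} inequality, see~\cite{CEG},
\begin{equation}\label{Eq: PS}
\int_0^{|\Omega|}I(s)^2|(\xi^*)'(s)|^2\,\d s\le\|\nabla\xi\|_2^2.
\end{equation}
Finally, Del Pino and Dolbeault~\cite{DD} proved that $\pi\int\xi^6\le\int|\nabla\xi|^2\int\xi^4$ on $\IR^2$. For $\xi(x)=\zeta(\pi|x|^2)$ this reads
\begin{equation}\label{Eq: DD}
\int_0^\infty\zeta^6\,\d s\le4\int_0^\infty s|\zeta'|^2\,\d s\int_0^\infty\zeta^4\,\d s.
\end{equation}

\section{A priori estimates}\label{Sec: Apriori}

\noindent In this section the data are admissible and have arbitrary mass. Constants may depend on $\Omega$, $f$ and the data, but not on time. We first show that conservation of mass controls the fluid.

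\begin{lemma}\label{Lem: Fluid}
We have $\sup_{t<T_{\max}}\|w(t)\|_4<\infty$.
\end{lemma}

\begin{proof}
For $\gamma\ge1$ put $z(t):=\int_0^t\e^{-(t-s)(A+\gamma)}\IP(u(s)f)\,\d s$. Since $\|uf\|_1\le m\|f\|_\infty$, we obtain $\|z\|_4\le C\gamma^{-1/8}$ from~\eqref{Eq: Stokes}. The difference $y:=w-z$ solves
\[
y'+Ay=\gamma z-\IP\dv(w\otimes w),\qquad y(0)=w_0.
\]
Testing with $y$ and using $\int_\Omega(w\cdot\nabla)y\cdot y=0$ gives
\[
\frac12\frac{\d}{\d t}\|y\|_2^2+\|\nabla y\|_2^2\le\gamma\|z\|_2\|y\|_2+(\|y\|_4+\|z\|_4)\|z\|_4\|\nabla y\|_2.
\]
As $\|y\|_4\le C\|\nabla y\|_2$, we can fix $\gamma$ so large that $\frac{\d}{\d t}\|y\|_2^2+\|\nabla y\|_2^2\le C$. Hence $\|y\|_2\le C$, and $\int\|\nabla y\|_2^2\,\d t\le C$ on every interval of length at most $2$. By Ladyzhenskaya's inequality, $a:=\|w\|_4$ satisfies $\int a^4\,\d t\le C$ on such intervals.

Let $t_1<T_{\max}$. If $t_1\le2$, put $t_0=0$. Otherwise choose $t_0\in[t_1-2,t_1-1]$ with $\|\nabla y(t_0)\|_2\le C$. Duhamel's formula for $y$ gives
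\begin{equation}\label{Eq: Volterra}
a(t)\le C+C\int_{t_0}^t(t-s)^{-3/4}a(s)^2\,\d s\qquad(t_0\le t\le t_1).
\end{equation}
This integral operator maps $\L^{16/5}$ to $\L^{16}$. For $t_0\le\tau<\tau'\le t_1$, H\"older's inequality therefore yields
\[
\|a\|_{\L^{16}(t_0,\tau')}\le C+C\|a\|_{\L^{16}(t_0,\tau)}+C\|a\|_{\L^4(\tau,\tau')}\|a\|_{\L^{16}(\tau,\tau')}.
\]
Divide $[t_0,t_1]$ into a bounded number of intervals on which the $\L^4$-norm of $a$ is small enough to absorb the last term. By induction, $\|a\|_{\L^{16}(t_0,t_1)}\le C$. Since $t^{-3/4}$ belongs to $\L^{8/7}(0,2)$, inequality~\eqref{Eq: Volterra} now gives $a(t_1)\le C$.
\end{proof}

\begin{lemma}\label{Lem: Signal}
Let $T<T_{\max}$, $\sigma\ge1$, $0<\rho\le1$ and $K>0$. Let $g\ge0$ satisfy $\|g\|_1\le m$ and $\|g\|_4\le K\rho^{-3/2}$ on $[0,T]$. If $\xi\in\C([0,T];\W^{1,4})$ solves the Neumann problem for
\[
\partial_t\xi+w\cdot\nabla\xi=\Delta\xi-\sigma\xi+g,\qquad\xi(0)\in\{0,v_0\},
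\]
then $\|\nabla\xi\|_4\le C(1+K)\rho^{-1/2}$ on $[0,T]$, with $C$ independent of $T$, $\sigma$, $\rho$ and $K$.
\end{lemma}

\begin{proof}
We have $\xi\ge0$ and $\|\xi\|_1\le\|v_0\|_1+m$. Add $\gamma\xi$ to both sides and apply Duhamel's formula with the generator $\Delta-\sigma-\gamma$. By~\eqref{Eq: Heat}, the contribution of $g$ to $\|\nabla\xi\|_4$ is at most
\[
C\int_0^\infty\min\big(K\rho^{-3/2}\tau^{-1/2},m\tau^{-5/4}\big)\,\d\tau\le C(1+K)\rho^{-1/2}.
\]
The terms $\gamma\xi$ and $w\cdot\nabla\xi$ are estimated in $\L^2$. With $S:=\sup_{[0,T]}\|\nabla\xi\|_4$ and Lemma~\ref{Lem: Fluid}, this gives
\[
S\le C(1+K)\rho^{-1/2}+C\gamma^{-1/4}S+C\gamma^{3/4}\sup_{[0,T]}\|\xi\|_2.
\]
Fix $\gamma$ large, and then use $\|\xi\|_2\le\eta\|\nabla\xi\|_4+C_\eta\|\xi\|_1$ with $\eta$ small.
\end{proof}

\begin{lemma}\label{Lem: Density}
Let $L\ge1$ and $u\le L$ on $[0,T]$. Then, with $C$ independent of $L$ and $T$,
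\[
\|\nabla v\|_4\le CL^{1/4}\quad\text{and}\quad\|u\|_{\C^{1/4}}\le C\|B^{3/8}u\|_4\le CL^{9/8}\qquad\text{on }[0,T].
\]
If $u$ is bounded on $[0,T_{\max})$, then the solution is global and bounded in $X$.
\end{lemma}

\begin{proof}
As $\|u\|_4\le m^{1/4}L^{3/4}$, the first estimate is Lemma~\ref{Lem: Signal} with $\rho=L^{-1/2}$. It follows that $F:=uw+u\nabla v$ satisfies $\|F\|_4\le CL^{5/4}$. From $u'+(B+L)u=(1+L)u-\dv F$ and~\eqref{Eq: Heat} we obtain
\[
\|B^{3/8}u\|_4\le C+C\int_0^\infty\e^{-L\tau}\big(\tau^{-3/8}L^{7/4}+\tau^{-7/8}L^{5/4}\big)\,\d\tau\le CL^{9/8}.
\]

Now let $u$ be bounded on $[0,T_{\max})$. Then $uf$ and $w\otimes w$ are bounded in $\L^2$. Duhamel's formula and the exponential decay of the Stokes semigroup bound $\|A^{7/16}w\|_2$. By interpolation,
\[
\|(w\cdot\nabla)w\|_2\le C\|A^{9/16}w\|_2^2\le C\|A^{7/8}w\|_2^{4/7}.
\]
Since $4/7<1$, Duhamel's formula also bounds $\|A^{7/8}w\|_2$. Consequently $u-w\cdot\nabla v$ is bounded in $\L^4$, and so is $B^{7/8}v$.
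\end{proof}

\section{Global existence for large initial data}\label{Sec: Global}

\noindent Let $m<4\Theta(\Omega)$ and fix $\theta$ with $m<4\theta<4\Theta(\Omega)$. We work with two small parameters $0<R\le\eps$ such that~\eqref{Eq: Window} holds with $N=\eps^{-3}\geq m$. Put
\[
\kappa:=R^{-2},\qquad L:=(\eps R)^{-2},
\]
and let $T<T_{\max}$ be such that $u\le L$ on $[0,T]$. We shall show that $u$ cannot attain the value $L$. All estimates in this section hold on $[0,T]$, and \emph{their constants are independent of $\eps$, $R$ and $T$}.

We split the signal as $v=p+q$, where the short-range part $p$ solves the Neumann problem
\[
\partial_tp+w\cdot\nabla p=\Delta p-\kappa p+u,\qquad p(0)=0.
\]
Appending this linear equation to~\eqref{Eq: abstract} shows that $p$ is as regular as $v$.

\begin{lemma}\label{Lem: Splitting}
We have $p\ge0$ and
\[
\|p\|_1\le mR^2,\qquad\|p\|_2\le CR,\qquad\|\nabla p\|_4^2\le CR^{-2},\qquad\|\nabla q\|_4^2\le CR^{-1}.
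\]
\end{lemma}

\begin{proof}
Nonnegativity follows as for $v$, and the first bound by integration. By~\eqref{Eq: Heat} and Lemma~\ref{Lem: Fluid},
\[
\sup\|p\|_4\le C\kappa^{-1/4}\big(1+\sup\|p\|_4\big).
\]
Thus $\|p\|_4\le CR^{1/2}$ for small $R$, and interpolation gives the second bound. Lemma~\ref{Lem: Signal} with $\rho=\eps R\ge R^2$ gives the third. Finally,
\[
\partial_tq+w\cdot\nabla q=\Delta q-q+(\kappa-1)p,\qquad q(0)=v_0.
\]
The source has mass at most $m$ and $\L^4$-norm at most $CR^{-3/2}$. Hence Lemma~\ref{Lem: Signal} applies with $\rho=R$.
\end{proof}

Define
\[
\widetilde u:=u+\kappa,\qquad\mu:=\log(\widetilde u/\kappa)-p,\qquad h:=\Delta p-\kappa p+u.
\]
The free energy at scale $R$ and its dissipation are
\[
\cE:=\int_\Omega\Big(\widetilde u\log\frac{\widetilde u}\kappa-up+\frac12|\nabla p|^2+\frac\kappa2p^2\Big),\qquad\cD:=\int_\Omega\big(\widetilde u|\nabla\mu|^2+h^2\big).
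\]
The next lemma says that concentration is impossible without dissipation.

\begin{lemma}\label{Lem: Dissipation}
There is $C>0$ such that $\|u\|_2\le C\big(k^{-1/2}\cD+k^{1/2}\big)$ for all $k\ge2\kappa$.
\end{lemma}

\begin{proof}
Let
\[
\xi:=(\widetilde u^{1/4}-k^{1/4})^+,\qquad\beta:=(\widetilde u^{1/2}-k^{1/2})^+,\qquad Z:=\|\nabla\xi\|_2.
\]
Then $\xi^4\le u$, $\beta^2\le u$ and $\nabla\beta=2\widetilde u^{1/4}\nabla\xi$. Moreover, $\{\xi>0\}\subset\{u>\kappa\}$ has measure at most $mR^2$. Multiply $\nabla\log\widetilde u=\nabla\mu+\nabla p$ by $\nabla\beta$ and integrate. Since $-\Delta p\le u-h$, we find
\begin{equation}\label{Eq: Test}
8Z^2\le2k^{-1/4}Z\cD^{1/2}+(m\cD)^{1/2}+\int_\Omega u^{3/2}.
\end{equation}

Put $s_0:=\eps^3R^2$ and $\zeta(s):=\xi^*(\max(s,s_0))$, extended by zero to $(0,\infty)$. The derivative of $\zeta$ is supported in $[s_0,mR^2]$, where~\eqref{Eq: Window} holds. Thus~\eqref{Eq: PS} gives $2\theta\int s|\zeta'|^2\,\d s\le Z^2$. Since $\xi^6\le L^{3/2}$ and $s_0L^{3/2}=R^{-1}$, inequality~\eqref{Eq: DD} yields
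\[
\int_\Omega\xi^6\le\int_0^\infty\zeta^6\,\d s+R^{-1}\le\frac{2m}\theta Z^2+k^{1/2}.
\]
From $u^{1/4}\le\xi+k^{1/4}$ we get $u^{3/2}\le(1+\eta)\xi^6+C_\eta k^{1/2}u$ for every $\eta>0$. Choose $\eta$ such that $(1+\eta)2m/\theta<8$. Then~\eqref{Eq: Test} and Young's inequality imply
\[
Z^2\le C\big(k^{-1/2}\cD+k^{1/2}\big).
\]

As $\xi$ vanishes on at least half of $\Omega$, the Sobolev inequality $\|\varphi\|_2\le C\|\nabla\varphi\|_1$ applies to $\xi^4$ and $\xi^3$. It gives $\int\xi^8\le CZ^2\int\xi^6\le CmZ^4$. Since $u\le16\xi^4$ wherever $u\ge16k$, we conclude that $\|u\|_2\le C(Z^2+k^{1/2})$.
\end{proof}

\begin{lemma}\label{Lem: Upper}
We have $\cE\le C$.
\end{lemma}

\begin{proof}
Write the equations as
\[
\partial_tu=\dv\big(\widetilde u\nabla\mu+\kappa\nabla p-u\nabla q-uw\big),\qquad\partial_tp=h-w\cdot\nabla p.
\]
Since $\cE'=\int_\Omega(\mu\,\partial_tu-h\,\partial_tp)$, this gives
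\[
\cE'+\cD=\int_\Omega\nabla\mu\cdot(u\nabla q+uw-\kappa\nabla p)+\int_\Omega h\,w\cdot\nabla p.
\]
Using $u\le\widetilde u$, $\kappa\le\widetilde u$ and Young's inequality, we obtain
\[
\cE'+\frac12\cD\le C\Big(\|u\|_2\big(\|\nabla q\|_4^2+\|w\|_4^2\big)+\kappa\|\nabla p\|_2^2+\|w\|_4^2\|\nabla p\|_4^2\Big).
\]
By Lemma~\ref{Lem: Splitting},
\[
\|\nabla p\|_2^2+\kappa\|p\|_2^2=\int_\Omega(u-h)p\le CR\big(\|u\|_2+\cD^{1/2}\big).
\]
In addition, $\log(1+s)\le\min(s,s^{1/2})$ shows that
\begin{equation}\label{Eq: Entropy}
\int_\Omega\widetilde u\log\frac{\widetilde u}\kappa\le m+m^{1/2}R\|u\|_2.
\end{equation}
Together with Lemmas~\ref{Lem: Fluid} and~\ref{Lem: Splitting}, these estimates yield
\[
\cE'+\kappa\cE+\frac12\cD\le CR^{-1}\big(\|u\|_2+\cD^{1/2}\big)+C\kappa.
\]
Lemma~\ref{Lem: Dissipation} with $k=\delta^{-2}\kappa$ gives $R^{-1}\|u\|_2\le C(\delta\cD+\kappa/\delta)$. For a fixed small $\delta$ we arrive at $\cE'+\kappa\cE\le C\kappa$. Since $\cE(0)\le C$ by~\eqref{Eq: Entropy}, the assertion follows.
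\end{proof}

The next estimate replaces the Moser-Trudinger inequality. Because $u\le L$, the geometry below the scale $\eps R$ contributes only a constant.

\begin{lemma}\label{Lem: Lower}
There is $c>0$ such that $\cE\ge c\int_\Omega u\log(1+R^2u)-C$.
\end{lemma}

\begin{proof}
Let $M(s):=\int_0^su^*$, so that $M(s)\le\min(m,Ls)$. Lemma~\ref{Lem: Splitting} gives $p^*(R^2)\le m$. By the Hardy-Littlewood inequality and~\eqref{Eq: PS},
\[
\int_\Omega up\le m^2+\int_0^{R^2}M|(p^*)'|\,\d s\le m^2+\frac12\|\nabla p\|_2^2+\frac12\int_0^{R^2}\frac{M^2}{I^2}\,\d s.
\]
The part of the last integral over $(0,1/L)$ is bounded by~\eqref{Eq: Isop}. On $[1/L,R^2]$ we use~\eqref{Eq: Window}. Hence
\[
\int_\Omega up-\frac12\|\nabla p\|_2^2\le C+\frac m{4\theta}\int_0^{R^2}M\,\frac{\d s}s=C+\frac m{4\theta}\int_0^{R^2}u^*(s)\log\frac{R^2}s\,\d s.
\]
Fix $\alpha\in(\frac m{4\theta},1)$ and apply $ab\le a\log(1+a)+\e^b$ with $a=R^2u^*$ and $b=\alpha\log(R^2/s)$. This gives
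\[
\alpha\int_0^{R^2}u^*(s)\log\frac{R^2}s\,\d s\le\int_\Omega u\log(1+R^2u)+\frac1{1-\alpha}.
\]
The lemma follows with $c=1-m/(4\theta\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Global}]
For each small $\eps$, the definition of $\Theta$ provides an $R$ as above with $L>\|u_0\|_\infty$. Suppose that $T<T_{\max}$ is the first time at which $u$ attains the value $L$, say at $x\in\overline\Omega$. By Lemma~\ref{Lem: Density}, $u(T)\ge L/2$ at all points of $\Omega$ within distance $cL^{-1/2}$ of $x$. As $\Omega$ is Lipschitz, these points form a set of measure at least $c'/L$. Lemmas~\ref{Lem: Upper} and~\ref{Lem: Lower} now give
\[
\frac{c'}2\log\Big(1+\frac1{2\eps^2}\Big)\le\int_\Omega u(T)\log\big(1+R^2u(T)\big)\le C.
\]
This is false if $\eps$ is small enough. For such an $\eps$ we have $u<L$ on $[0,T_{\max})$, and Lemma~\ref{Lem: Density} completes the proof.
\end{proof}

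\section{Stable equilibria}\label{Sec: Stable}

\noindent In this section and the next, $f=0$ and $w=0$. We denote the local semiflow on $Y$ by $\Phi_t$ and the tangent space of $Y$ by $Y_0$. The equilibria in $Y_+$ are the pairs $(u_v,v)$ with $J_m'(v)=0$. We call an equilibrium \emph{stable} if $J_m''(v)\ge0$, that is,
\begin{equation}\label{Eq: Stable}
\|\varphi\|_{\H^1}^2\ge\int_\Omega u\varphi^2-\frac1m\Big(\int_\Omega u\varphi\Big)^2\qquad(\varphi\in\H^1(\Omega)).
\end{equation}
In smooth domains, the following convergence result is due to Feireisl, Lauren\c{c}ot and Petzeltov\'a~\cite{FLP}. We adapt their use of the \L ojasiewicz-Simon inequality.

\begin{lemma}\label{Lem: Convergence}
Every bounded solution starting in $Y_+$ converges in $Y$ to an equilibrium.
\end{lemma}

\begin{proof}
The orbit is relatively compact, and $\nabla v$ is bounded in $\L^4$. After flattening the boundary and reflecting, the parabolic Harnack inequality~\cite{AS} applies to $u$. Together with conservation of mass, it keeps $u$ above a positive constant. We have
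\[
\frac{\d}{\d t}\cF=-D,\qquad D:=\int_\Omega u|\nabla(\log u-v)|^2+\|\partial_tv\|_2^2.
\]
Thus the $\omega$-limit set consists of equilibria with a common energy $\cF_\infty$. Let $(u_\infty,v_\infty)$ be one of them.

By Trudinger's inequality, $J_m$ is real analytic on $\H^1$. Its Hessian is a compact perturbation of the identity. Hence, see~\cite{HJ}, there is $\sigma\in(0,1/2]$ such that
\[
|J_m(v)-J_m(v_\infty)|^{1-\sigma}\le C\|J_m'(v)\|_{(\H^1)^*}
\]
in an $\H^1$-neighbourhood of $v_\infty$. Since $u-u_v$ has mean zero, Poincar\'e's inequality gives
\[
c\|u-u_v\|_2^2\le\int_\Omega(u-u_v)\log\frac u{u_v}\le C\|u-u_v\|_2D^{1/2}.
\]
Moreover, $J_m'(v)=u-u_v-\partial_tv$, and the last term in~\eqref{Eq: F and J} is at most $C\|u-u_v\|_2^2$. Therefore $(\cF-\cF_\infty)^{1-\sigma}\le CD^{1/2}$ while $v(t)$ is in this neighbourhood. Unless the solution is already stationary, it follows that
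\[
\|\partial_tv\|_2\le-C\frac{\d}{\d t}(\cF-\cF_\infty)^\sigma.
\]
By compactness, the topologies of $\L^2$ and $\H^1$ agree on the closure of the orbit of $v$. Integrating from a late time at which $v$ is close to $v_\infty$, we see that $v$ stays in the neighbourhood and converges to $v_\infty$. Hence $(u_\infty,v_\infty)$ is the only limit point.
\end{proof}

\begin{proposition}\label{Prop: Generic}
Let $O\subset Y_+$ be open and nonempty, and suppose that all solutions starting in $O$ are bounded. Then at least one of them converges to a stable equilibrium.
\end{proposition}

\begin{proof}
We first consider an equilibrium $U_\infty=(u,v)$ that violates~\eqref{Eq: Stable}. The linearized system is
\[
\partial_t\phi=\dv\big(u\nabla(\phi/u-\psi)\big),\qquad\partial_t\psi=\Delta\psi-\psi+\phi.
\]
Let $\cH$ be the Hilbert space of all $(\phi,\psi)\in(\H^1)^*\times\L^2$ with $\langle\phi,1\rangle=0$. Its squared norm is $\int_\Omega u|\nabla\chi|^2+\|\psi\|_2^2$, where $-\dv(u\nabla\chi)=\phi$. The linearized system is the gradient flow in $\cH$ of one half of the closed, semibounded form
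\[
Q(\phi,\psi)=\int_\Omega\Big(\frac{\phi^2}u-2\phi\psi\Big)+\|\psi\|_{\H^1}^2.
\]
If $\psi$ violates~\eqref{Eq: Stable} and $\phi=u(\psi-\frac1m\int u\psi)$, then $Q(\phi,\psi)<0$. Since $Y_0$ embeds densely into $\cH$, the spectral theorem shows that some linearized solution in $Y_0$ grows exponentially. Thus the compact operator $\mathcal T:=\Phi_1'(U_\infty)$ has spectral radius greater than one.

Consequently, there are $1<a<b$ and an invariant splitting $Y_0=E_+\oplus E_-$ with $E_+\ne\{0\}$ such that, in an equivalent norm $\|x\|=\max(\|x_+\|,\|x_-\|)$,
\[
\|\mathcal Tx_+\|\ge b\|x_+\|,\qquad\|\mathcal Tx_-\|\le a\|x_-\|.
\]
Choose a closed ball $\mathcal N$ about $U_\infty$ on which $\|\Phi_1'-\mathcal T\|\le(b-a)/4$. If two orbits of $\Phi_1$ stay in $\mathcal N$ forever, their difference lies in the closed cone
\[
\mathcal C:=\{x:\|x_+\|\le\|x_-\|\}\neq Y_0.
\]
Indeed, a difference outside $\mathcal C$ stays outside, and its norm grows at least by the factor $a$ in each step.

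Now suppose that no solution starting in $O$ has a stable limit. As $Y$ is separable, the interiors of countably many such balls $\mathcal N_j$ cover all limits. By Lemma~\ref{Lem: Convergence}, the relatively closed sets
\[
O_{j,n}:=\{U\in O:\Phi_k(U)\in\mathcal N_j\text{ for all integers }k\ge n\}\qquad(j,n\geq1)
\]
cover $O$. By Baire's theorem one of them has an interior point $U_0$. Put $U(s):=\Phi_s(U_0)$ and fix $\tau>0$ such that $U(\tau)$ is also an interior point. Taking difference quotients shows that the range of $\Phi_n'(U(\tau))$ lies in the cone belonging to $\mathcal N_j$. Hence it is annihilated by some nonzero $\ell\in Y_0^*$.

The operators $S(s):=\Phi_{n+\tau-s}'(U(s))$ depend analytically on $s\in(0,n+\tau)$. For $s\le\tau$ the chain rule gives $S(s)=S(\tau)\Phi_{\tau-s}'(U(s))$, so $\ell S(s)=0$. By analyticity this holds for all $s$. Since $S(s)x\to x$ as $s\uparrow n+\tau$, we obtain $\ell=0$, a contradiction.
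\end{proof}

\begin{remark}
If $m_F<m<4\Theta$, then Theorem~\ref{Thm: Global} and Proposition~\ref{Prop: Generic} yield stable equilibria of mass $m$ with arbitrarily negative energy. Their densities are not uniformly bounded. Thus the bound in Theorem~\ref{Thm: Global} cannot depend on the mass alone, even for large times.
\end{remark}

\section{Existence of unbounded solutions}\label{Sec: Unbounded}

\noindent Let $x_k\in\overline\Omega$, $r_k\to0$ and $\Omega_k:=(\Omega-x_k)/r_k$. Along a subsequence, one of two cases occurs. Either the sets $\Omega_k$ exhaust $G=\IR^2$, or in larger and larger discs they are epigraphs of uniformly Lipschitz functions which converge locally uniformly. In the second case let $G$ be the limiting epigraph. We call $G$ a \emph{tangent domain along} $(r_k)$.

A \emph{bubble of mass} $m$ in $G$ is a function $V$, bounded from above and of class $\H^1$ on bounded parts of $G$, which weakly solves
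\[
-\Delta V=\e^V\ \text{ in }G,\qquad\partial_\nu V=0\ \text{ on }\partial G,\qquad\int_G\e^V=m.
\]
It is \emph{stable} if all bounded functions $\varphi$ with $\nabla\varphi\in\L^2(G)$ satisfy
\begin{equation}\label{Eq: Stable bubble}
\int_G|\nabla\varphi|^2\ge\int_G\e^V\varphi^2-\frac1m\Big(\int_G\e^V\varphi\Big)^2.
\end{equation}

\begin{proposition}\label{Prop: Criterion}
Let $m>m_F(\Omega)$, and assume that no tangent domain carries a stable bubble of mass $m$. Then the density assertion of Theorem~\ref{Thm: Unbounded} holds for this $m$.
\end{proposition}

\begin{proof}
The sets $\{\cF<-K\}\subset Y_+$ are nonempty. To see this, take $v\ge0$ with very negative $J_m(v)$, replace it by $\e^{-tB}v+t$ with small $t>0$, and consider $(u_v,v)$. By Proposition~\ref{Prop: Generic}, it remains to exclude a sequence of stable equilibria $(u_k,v_k)$ of mass $m$ with $\cF(u_k,v_k)\to-\infty$.

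For such a sequence $\max u_k\to\infty$, because $0\le v_k\le C\|u_k\|_2$. Write $\max u_k=u_k(x_k)=r_k^{-2}$ and
\[
V_k(y):=\log\big(r_k^2u_k(x_k+r_ky)\big)\qquad(y\in\Omega_k).
\]
Then $V_k\le V_k(0)=0$ and $-\Delta V_k=\e^{V_k}+O(r_k)$, with Neumann boundary conditions. The estimates of Harnack, De Giorgi and Caccioppoli hold up to the boundary with uniform constants. Hence the reflections of $V_k$ across the Lipschitz graphs converge along a subsequence, locally uniformly and weakly in $\H^1_{\mathrm{loc}}$. The limit $V$ solves the Neumann problem for $-\Delta V=\e^V$ in a tangent domain $G$, and $M:=\int_G\e^V\in(0,m]$.

Rescaling~\eqref{Eq: Stable} and passing to the limit gives~\eqref{Eq: Stable bubble} for $\varphi\in\C_c^\infty(\IR^2)$. By density it holds for $\varphi\in\H^1(G)$. There are logarithmic cut-off functions $\chi_j\to1$ with $\|\nabla\chi_j\|_{\L^2(\IR^2)}\to0$. Using them, we extend~\eqref{Eq: Stable bubble} to all bounded $\varphi$ with $\nabla\varphi\in\L^2(G)$. The choice $\varphi=1$ gives $M\ge m$. Thus $V$ is a stable bubble of mass $m$, contrary to the assumption.
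\end{proof}

Bubbles in $\IR^2$ have mass $8\pi$ by the classification of Chen and Li~\cite{CL}. For the other tangent domains we use Szeg\H{o}'s conformal test functions~\cite{Sze} together with Bol's inequality, as in Bandle~\cite{Ban}. The idea of letting the radial profile depend on the metric and on its centre is taken from Provenzano and Savo~\cite{PS}.

\begin{lemma}\label{Lem: Bubble}
A stable bubble in a Lipschitz epigraph has mass at most $4\pi$.
\end{lemma}

\begin{proof}
Let $\phi$ map the unit disc $\ID$ conformally onto $G$, and put $\omega:=\e^{V\circ\phi}|\phi'|^2$. This function is smooth in $\ID$, has integral $m$ and satisfies $-\Delta\log\omega=\omega$. Let
\[
M(r):=\int_{|z|<r}\omega,\qquad y(r):=1-\frac{M(r)}{4\pi}.
\]
Bol's inequality, see~\cite{Ban,Suz}, states that $\big(\int_{|z|=r}\omega^{1/2}\big)^2\ge\frac12M(8\pi-M)$. The left-hand side is at most $2\pi rM'$, and so
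\begin{equation}\label{Eq: Bol}
1-y^2\le-ry'.
\end{equation}
Define
\[
g(r):=r\exp\Big(\int_r^1\frac{M(t)}{4\pi t}\,\d t\Big),\qquad\Psi(r\e^{\ii\vartheta}):=g(r)\e^{\ii\vartheta}.
\]
Then $\Psi$ is Lipschitz continuous, $g(1)=1$ and $rg'=yg$. By~\eqref{Eq: Bol},
\[
(1+y^2)\frac{g^2}r\le2y^2\frac{g^2}r-y'g^2=(yg^2)'-2y'g^2.
\]
Multiplying by $2\pi$ and integrating over $(0,1)$ gives
\begin{equation}\label{Eq: Test function}
\int_\ID|\nabla\Psi|^2\le2\pi-\frac m2+\int_\ID|\Psi|^2\omega.
\end{equation}

It remains to choose $\phi$ such that $\int_\ID\Psi\omega=0$. For $a\in\ID$, compose $\phi$ with $z\mapsto(z+a)/(1+\bar az)$, and denote the resulting objects by $\omega_a$, $M_a$, $g_a$ and $\Psi_a$. The map $H(a):=\int_\ID\Psi_a\omega_a$ is continuous. As $a\to a_0\in\partial\ID$, the measures $\omega_a$ converge weakly to $m\delta_{-a_0}$. In particular, $M_a(1/2)\le4\pi$ eventually, so the functions $g_a$ are uniformly bounded. Since also $1\le g_a(r)/r\le r^{-m/(4\pi)}$, we obtain $H(a)\to-ma_0$. By Brouwer's theorem, $H$ has a zero.

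For this choice of $\phi$, apply~\eqref{Eq: Stable bubble} to the real and imaginary parts of $\Psi\circ\phi^{-1}$. Conformal invariance gives $\int_\ID|\nabla\Psi|^2\ge\int_\ID|\Psi|^2\omega$. Hence $m\le4\pi$ by~\eqref{Eq: Test function}.
\end{proof}

\begin{lemma}\label{Lem: Moser}
Let $x_0\in\partial\Omega$, and let $r\sigma(r)$ be the length of $\{x\in\Omega:|x-x_0|=r\}$. Then
\[
m_F(\Omega)\le4\overline\sigma,\qquad\text{where}\quad\overline\sigma:=\liminf_{\rho\to0}\frac1{\log(1/\rho)}\int_\rho^1\sigma(r)\,\frac{\d r}r.
\]
In particular, $m_F(\Omega)\le4\pi$.
\end{lemma}

\begin{proof}
The cone condition gives $\overline\sigma>0$. Let $a:=m/\overline\sigma$ and
\[
v_\rho(x):=a\log^+\frac1{\max(|x-x_0|,\rho)}.
\]
Then $\|v_\rho\|_2\le C$, $\|\nabla v_\rho\|_2^2=a^2\int_\rho^1\sigma\,\d r/r$ and $\int_\Omega\e^{v_\rho}\ge c\rho^{2-a}$. Along a suitable sequence $\rho\to0$,
\[
J_m(v_\rho)\le\Big(2m-\frac{m^2}{2\overline\sigma}+o(1)\Big)\log\frac1\rho,
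\]
which tends to $-\infty$ if $m>4\overline\sigma$. By Rademacher's theorem the boundary has a tangent at some point, and there $\overline\sigma=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Unbounded}]
Lemma~\ref{Lem: Moser} gives $m>m_F$. Since $m\ne8\pi$, there is no bubble of mass $m$ in $\IR^2$. By Lemma~\ref{Lem: Bubble}, there is no stable one in any other tangent domain. Hence Proposition~\ref{Prop: Criterion} applies. The lower bound for $m_*$ is Theorem~\ref{Thm: Global}.
\end{proof}

\section{Oscillating corners and typical domains}\label{Sec: Exact}

\noindent To estimate $\Theta$, it suffices to know the tangent domains along a single sequence of scales.

\begin{lemma}\label{Lem: Theta}
Let $R_k\to0$. Suppose that every tangent domain $G$ along $(R_k)$ satisfies $\Per(E;G)^2\ge2\theta|E|$ for all bounded measurable $E\subset G$. Then $\Theta(\Omega)\ge\theta$.
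\end{lemma}

\begin{proof}
Otherwise there are $\theta'<\theta$, $N>1$ and, along a subsequence, sets $E_k\subset\Omega/R_k$ with
\[
1/N\le|E_k|\le N,\qquad P_k^2<2\theta'|E_k|,
\]
where $P_k$ is the relative perimeter of $E_k$. Cut $E_k$ along a grid of squares of side $S\ge1$. By averaging over translations of the grid, we can arrange that the relative perimeters $P_{k,j}$ of the pieces $E_{k,j}$ satisfy $\sum_jP_{k,j}\le P_k+4N/S$.

Let $\eta>0$. By~\eqref{Eq: Isop}, the pieces with $P_{k,j}\le\eta$ have total area at most $C\eta$. The number of the remaining pieces is bounded in $k$. After translation and passage to a subsequence, each of them converges in $\L^1$ to a bounded subset of a tangent domain. This follows from compactness in $\mathrm{BV}$ away from the boundary, since a thin boundary strip has small area in a fixed square. Lower semicontinuity of the perimeter gives $|E_{k,j}|\le P_{k,j}^2/(2\theta)+o(1)$ for these pieces. Summing, we find
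\[
|E_k|\le\frac{(P_k+4N/S)^2}{2\theta}+C\eta+o(1).
\]
This is a contradiction if $S$ is large and $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Exact}]
(1) Let $\theta^+:=\limsup_{r\to0}\theta(r)$. The bound for $m_F$ is Lemma~\ref{Lem: Moser}, and it implies $m_F\le4\theta^+$.

Since $r\theta'(r)\to0$, the tangent domains along a sequence $(r_k)$ are easily listed. If $|x_k|/r_k$ is bounded, the limit is a sector whose angle is a limit point of $\theta(r_k)$. If $|x_k|/r_k\to\infty$, it is a half-plane or $\IR^2$. Choosing $R_k$ with $\theta(R_k)\to\theta^+$, we obtain $\Theta\ge\min(\pi,\theta^+)$ from Lemma~\ref{Lem: Theta}. If $\theta^+\ge\pi$, then Theorem~\ref{Thm: Unbounded} gives $m_*=4\pi$.

Now let $4\theta^+<m<4\pi$. We claim that a bubble in a sector of angle $\alpha$ has mass $4\alpha$. The map $z\mapsto z^{\pi/\alpha}$ and an even reflection turn it into a solution of
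\[
-\Delta W=(\alpha/\pi)^2|z|^{2(\alpha/\pi-1)}\e^W\qquad\text{in }\IR^2
\]
with integrable right-hand side. By the classification of Prajapat and Tarantello~\cite{PT}, this right-hand side has integral $8\alpha$, which proves the claim. Hence no tangent domain carries a bubble of mass $m$. Proposition~\ref{Prop: Criterion} provides unbounded solutions of mass $m$, and therefore $m_*=4\theta^+$.

(2) Let $\mathcal U_k$ be the set of all $\psi\in\cL_\Lambda$ for which there is $R\in(0,1/k)$ with
\[
\sup_{\vartheta_0}\ \inf_{l\text{ affine}}\ \sup_{|\vartheta-\vartheta_0|\le kR}|\psi(\vartheta)-l(\vartheta)|<\frac Rk.
\]
This set is open. It is dense because it contains all smooth elements of $\cL_\Lambda$. If $\psi\in\bigcap_k\mathcal U_k$, then all tangent domains along the corresponding scales $R_k$ are half-planes or $\IR^2$. Lemma~\ref{Lem: Theta} and Theorem~\ref{Thm: Unbounded} give $m_*(\Omega_\psi)=4\pi$.

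For rational $m>4(\pi-2\arctan\Lambda)$ and $K\in\mathbb N$, let $\mathcal V_{m,K}$ be the set of all $\psi$ with $\inf J_m<-K$ on $\Omega_\psi$. It suffices to take this infimum over $v\in\C_c^\infty(\IR^2)$. For fixed $v$, the value $J_m(v)$ depends continuously on $\psi$, so $\mathcal V_{m,K}$ is open.

To prove density, let $\psi\in\cL_\Lambda$ with $\psi<1$. For small $\eta>0$, the function
\[
\vartheta\mapsto\max\big(\psi(\vartheta),\ \psi(0)+\eta-\Lambda\operatorname{dist}(\vartheta,2\pi\mathbb Z)\big)
\]
belongs to $\cL_\Lambda$ and is within distance $\eta$ of $\psi$. Its domain has a corner of angle $\pi-2\arctan\Lambda$. By Lemma~\ref{Lem: Moser} it belongs to $\mathcal V_{m,K}$. The intersection of all sets $\mathcal U_k$ and $\mathcal V_{m,K}$ therefore has a meagre complement, and both assertions hold on it.
\end{proof}

\end{document}
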